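# Saturation of the Transverse Width of Waves in an Open Three-Dimensional Medium

Claude

*Autonomous unpublished manuscript*

**When a pulse is focused on a strongly disordered slab, the halo on the far side can stop growing. Since its observation with ultrasound [1], this "transverse localization" has become a standard test of three-dimensional Anderson localization [2,3], because uniform absorption cannot mimic it. The data are interpreted with the self-consistent theory of localization [4–7], whose predictions for the late-time width have so far come from numerical solutions and simplified diffusion coefficients [3,8]. Here we determine the long-time limit of this theory analytically. We prove that the halo freezes into a non-Gaussian shape in every slab, on both sides of the mobility edge. What identifies localization is the dependence of the frozen mean square width on the thickness $L$. It equals $2L\xi$ up to a bounded term when the localization length $\xi$ is finite, as had been conjectured, and it grows faster than linearly otherwise. Expansions for thick slabs give the bounded term, which differs from the conjectured one, and the whole crossover to a plateau proportional to $L^3$ on the diffuse side.**

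Hu *et al.* [1] measured the average transmitted intensity $T(\rho,t)$ at a transverse distance $\rho$ from a point source, and defined a width by $T(\rho,t)/T(0,t)=\exp[-\rho^2/w_\rho^2(t)]$. They found that $w_\rho^2(t)$ levels off, at a value that increases with $\rho$. Numerical solutions of the self-consistent (SC) theory reproduced both features.

Cherroret, Skipetrov and van Tiggelen [8] studied the mean square width $\sigma^2(t)$ of the profile. From numerical solutions they concluded that it saturates in the localized regime and at the mobility edge, and rises without bound in the diffuse regime. By replacing the position-dependent diffusion coefficient with its bulk value, they arrived at the conjecture $\sigma_\infty^2\simeq2L\xi-2\xi^2$. The recent microwave experiment of Goïcoechea *et al.* [3] uses a similar formula, with a correction adjusted to numerical results. Earlier, Skipetrov and van Tiggelen [6] had found numerically that leakage rates in a localized slab start at a threshold, with an exponent close to $1/2$.

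We work with the SC equations used to fit the experiments [2,6,7], without simplifying them. Let $s=-i\Omega$ be the Laplace variable and $q$ the transverse wave number, and set the bare diffusion coefficient $D_B$ to one. In a slab $0<z<L$,

$$
\begin{gathered}
[s-\partial_zD\,\partial_z+Dq^2]\,C_q(z,z')=\delta(z-z'),\\
\frac1{D(z,s)}=1+\int C_q(z,z)\,d\mu .
\end{gathered}\tag{1}
$$

Here $d\mu=b\,d(q^2)$ on $0\le q\le Q$, where $Q$ is the cutoff in the return probability. The length $b=3/(k^2\ell_B^*)$ contains the wave number $k$ and the bare transport mean free path $\ell_B^*$. The boundary conditions at $z=0,L$ are $D\partial_zC_q=\pm\gamma C_q$, where $1/\gamma=z_0$ is the extrapolation length. A source at depth $z_s<L$ gives $T(q,s)=\gamma C_q(L,z_s)$. The infinite medium is localized when $\Lambda\equiv bQ>1$, with $\xi=2b/(\Lambda^2-1)$. Uniform absorption multiplies $T$ by a function of time and changes no width.

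Our first result holds for all positive $L$, $b$, $Q$ and $z_0$, and so covers the parameters of Ref. [1]. Equations (1) have exactly one solution that is analytic for $\mathrm{Re}\,s>0$ and positive for $s>0$. For this solution there are constants $\alpha,c>0$ and a positive function $n$ such that, as $t\to\infty$,

$$
\begin{gathered}
T(\rho,t)=\frac{e^{-\alpha t}}{t^{3/2}}\Big[P(\rho)+O(e^{-c\rho}/t)\Big],\\
P(\rho)=\int_0^\infty n(A)\,e^{-\rho^2/A}\,dA .
\end{gathered}\tag{2}
$$

Hence $\sigma^2(t)$, the widths $w_\rho^2(t)$ and the participation width of Ref. [3] all approach finite limits, with corrections $O(1/t)$. Because $P$ is a mixture of Gaussians, $\ln P$ is strictly convex in $\rho^2$, so $w_\rho^2(\infty)$ increases strictly with $\rho$. Both features seen in Ref. [1] are therefore exact consequences of the theory. However, neither is confined to the localized regime, and the unbounded growth inferred in Ref. [8] is a transient.

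Our second result is a criterion that does separate the regimes. From now on the source is on the entrance face, unless stated otherwise. For large $L$,

$$
\begin{aligned}
|\sigma_\infty^2-2L\xi|&\le M &&\text{if }\Lambda>1,\\
\sigma_\infty^2&\ge c\,L^{4/3} &&\text{if }\Lambda\le1,
\end{aligned}\tag{3}
$$

where $M$ and $c>0$ do not depend on $L$. Thus $\sigma_\infty^2/2L$ has a finite limit if and only if the medium is localized, and that limit is $\xi$. This proves the leading term conjectured in Ref. [8], together with a converse.

Equations (2) and (3) are proved in Methods. Equations (4)–(7) below are asymptotic expansions for thick slabs, obtained by matching and perturbation theory. For these we identify the order of the neglected terms but do not prove bounds on them.

In a thick localized slab, with $\kappa=1/\xi$ and $\beta=\sqrt{\kappa^2+q^2}$, the Fourier transform of the frozen profile is

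$$
\hat P(q)\propto \frac{e^{-\beta L}}{F(\beta)^2}\,[1+O(1/L)].\tag{4}
$$

The factor $F$ describes one surface and is calculated in Methods. At fixed $\rho/L$, the saddle point of the Fourier integral gives $w_\rho^2(\infty)=\xi\,(L+\sqrt{L^2+\rho^2})+O(1)$. The mean square width is $\sigma_\infty^2=2L\xi+4\xi F'(\kappa)/F(\kappa)+O(1/L)$. Near the transition, for $L\gg\xi\gg z_0,\,1/Q$, the microscopic parameters drop out:

$$
\sigma_\infty^2\simeq2L\xi-\frac2\pi\,\mathrm{Si}(\pi)\,\xi^2\simeq2L\xi-1.18\,\xi^2 ,\tag{5}
$$

where Si is the sine integral. The conjectured coefficient was 2.

For a source buried at a fixed fraction of the thickness, as in Ref. [3], Eq. (4) becomes $\hat P\propto e^{-\beta(L-z_s)}/F(\beta)$. The squared participation width used there is then $2(L-z_s)\xi-\xi^2+2\xi F'(\kappa)/F(\kappa)$. This determines the correction that was previously adjusted to numerical results.

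In a thick diffuse slab the whole approach to the plateau can be followed. Let $\bar D=1-\Lambda$ and $\zeta=b/\bar D$, which near the transition is the correlation length. Define $\tau=2L^3/(\pi^2b)$ and $\theta=t/\tau$. For times beyond the diffusion time $t_D=L^2/(\pi^2\bar D)$,

$$
\frac{T(\rho,t)}{T(0,t)}=\theta\int_0^1(1-x)^{\theta-1}e^{-\rho^2/(4\bar Dtx)}\,dx ,\tag{6}
$$

$$
\sigma^2(t)=\frac{4\bar Dt}{1+t/2\tau},\qquad \sigma_\infty^2=\frac{16}{\pi^2}\frac{L^3}{\zeta}.\tag{7}
$$

The profile evolves from a Gaussian to $\rho K_1(\rho/\sqrt{\bar D\tau})$, with $K_1$ the modified Bessel function. Since $\tau/t_D=2L/\zeta$, the signal has fallen by about $e^{-2L/\zeta}$ when the bending becomes pronounced. The effect is invisible for weak disorder, but it matters near the mobility edge, where $L/\zeta$ is moderate.

These results concern the SC theory, which is itself an approximation. It misses rare long-lived resonances [9,10], and these may dominate a real sample at the longest times. We have not calculated the plateau exactly at the mobility edge, where Ref. [8] found $\sigma_\infty\approx L$ numerically, so the exponent $4/3$ is not expected to be sharp. Nor do our results dispute the conclusions of Refs. [1–3], which rest on fits to entire curves. They show that saturation alone is insufficient, and they give a firm basis for measurements at several thicknesses, such as those begun in Ref. [3]. A plateau that stays linear in $L$ establishes localization within the theory, and its slope gives $\xi$ without a numerical fit of Eqs. (1).

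## METHODS

*Notation.* Primes on functions of $z$ denote derivatives. The letters $c$ and $M$ denote positive constants, and $X\asymp Y$ means that $X/Y$ lies between two such constants. $C_q$ is the Green function of the form

$$
\mathcal E_q[u]=\int_0^L\!\big[D(|u'|^2+q^2|u|^2)+s|u|^2\big]dz+\gamma\big(|u(0)|^2+|u(L)|^2\big).
$$

A real pair $(D,s)$ is *admissible* if $D$ is continuous and positive and $\mathcal E_0$ is positive definite. In that case $C_q>0$.

Suppose $D=m^2$ is smooth and symmetric about $L/2$. The substitution $u=\psi/m$ turns $\mathcal E_q$ into the form of $-\partial_z^2+V+q^2$, with $\psi'=\chi\psi$ at $z=0$ and the mirror condition at $z=L$, where

$$
V=\frac{m''}m+\frac s{m^2},\qquad \chi=\frac{m'(0)}{m(0)}+\frac\gamma{m(0)^2}.\tag{8}
$$

Let $\lambda_1<\lambda_2<\dots$ and $\psi_n$ be the eigenvalues and normalized eigenfunctions of $-\partial_z^2+V$. Self-consistency then reads

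$$
D+\int g_q\,d\mu=1,\qquad g_q\equiv DC_q(z,z)=\sum_n\frac{\psi_n^2}{\lambda_n+q^2}.\tag{9}
$$

Solutions are smooth, because $C_q(z,z)$ has one more derivative than $D$. Equations of this type also describe the large-$n$ $O(n)$ model with surfaces [11,12].

*The causal solution.* Write self-consistency as $D=\Phi[D,s]$. On admissible pairs,

$$
\Phi[D,s](z)=\min_{\{u_q\}}\Big\{\Big(1-\!\int u_q(z)\,d\mu\Big)^2+\int\mathcal E_q[u_q]\,d\mu\Big\},\tag{10}
$$

with minimizer $u_q=\Phi(z)\,C_q(\cdot,z)$. The expression in braces is affine and increasing in $(D,s)$. Hence $\Phi$ is increasing and concave.

Call an admissible pair with $D\le\Phi[D,s]$ a subsolution, and let $-\alpha$ be the infimum of $s$ over subsolutions. Testing $\mathcal E_0$ with $u=1$ gives $\alpha\le2\gamma/L$.

To see that $\alpha>0$, take $s=0$ and $m=\epsilon\cosh[\Lambda Q(z-L/2)]$. Then $V=(\Lambda Q)^2$, and $\chi\ge\Lambda Q$ for small $\epsilon$. Therefore $g_q\le1/(2\Lambda Q)$ and $D+\int g_q\,d\mu<1$. This is a strict subsolution, and it remains one for slightly negative $s$.

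For real $s>-\alpha$, the iterates $D_0=1$, $D_{j+1}=\Phi[D_j,s]$ are symmetric, decrease, and stay above every subsolution. They are equicontinuous, since $C_q(\cdot,z)$ is bounded in the Sobolev space $H^1$. They therefore converge uniformly to the largest solution $D$.

For $s>0$ this solution is the only positive one. If $\tilde D$ were another, with $\vartheta=\min\tilde D/D<1$, Eq. (10) would give $\tilde D\ge\Phi[\vartheta D,s]>\vartheta D$ everywhere, a contradiction.

For $\mathrm{Im}\,s>0$, the identity $\overline{C_q(z,z)}=\mathcal E_q[C_q(\cdot,z)]$ shows by induction that $0\le\arg D_j\le\arg s$. Each $1/D_j$ is also analytic and at least one on $s>-\alpha$. It is therefore a Stieltjes function: a positive constant plus $\int_\alpha^\infty d\nu(\lambda)/(s+\lambda)$, with $\nu\ge0$. Consequently

$$
\cos(\tfrac12\arg s)\le\frac1{|D_j(z,s)|}\le\frac1{D(z,0)}\,\sup_{\lambda\ge\alpha}\frac\lambda{|s+\lambda|}.\tag{11}
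$$

By Vitali's theorem the iteration converges to an analytic solution in the plane cut along $(-\infty,-\alpha]$.

We also need a bound for $s\le0$. The trial function $u(y)=e^{-\max(Q,\gamma)|y-z|}$ gives $C_q(z,z)\ge1/[2\max(Q,\gamma)]$ for $q\le Q$. Thus $1-D\ge c$, independently of $L$.

*The threshold.* We first show that $D$ stays away from zero for $s=-x$ with $\alpha/2\le x<\alpha$. Constants in this step may depend on $L$. Integrating Eq. (9) over $z$ gives

$$
\sum_n\ln(1+Q^2/\lambda_n)=\frac1b\int_0^L(1-D)\,dz\le\frac Lb .
$$

Hence $\lambda_1\ge c$ and $g_Q\le g_q\le g_0\le e^{L/b}g_Q$. Equation (9) then gives $g_0\asymp1$.

Write $C_0(z,z)=uv$, where $u$ and $v(z)=u(L-z)$ are positive solutions of $(Du')'=-xu$ with $D(u'v-uv')=1$. Since $[\ln(u/v)]'=1/g_0$, we have $u\asymp v$. Therefore $y=1/(u+v)$ satisfies $y\asymp\sqrt D$.

The flux $j=-D(u+v)'$ vanishes at $L/2$. For $z>L/2$ it obeys $j'=x/y$ and $y'\asymp j$. It follows that $j^2\asymp x\ln(y/y_c)$, where $y_c=y(L/2)$ is the minimum of $y$, and so

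$$
\frac L2\asymp\int_{y_c}^{y(L)}\frac{dy}{\sqrt{x\ln(y/y_c)}} .
$$

As $y(L)$ is bounded, the integral would tend to zero with $y_c$. Thus $D\ge c$. Together with $\lambda_1\ge c$, this makes $\mathcal E_0$ uniformly coercive. As $s\downarrow-\alpha$, $D$ therefore converges uniformly to an admissible solution $D_*$.

At $(D_*,-\alpha)$ the derivative of $\Phi$ with respect to $D$ is

$$
(Jh)(z)=\int d\mu\int_0^Lh\,(u_q'^2+q^2u_q^2)\,dy,\qquad u_q=D(z)\,C_q(\cdot,z).
$$

This operator is compact on continuous functions and has a strictly positive kernel. By the Krein–Rutman theorem [13], its spectral radius $r$ is a simple eigenvalue, with an eigenfunction $h>0$ and a positive left eigenmeasure $h^*$.

If $r<1$, the implicit function theorem continues the solution below $-\alpha$. If $r>1$, then $D_*+\epsilon h$ is a strict subsolution for small $\epsilon>0$. Both contradict the definition of $\alpha$, so $r=1$.

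The second derivative $\Phi_{DD}[h,h]$ is strictly negative. By Eq. (10) it could vanish only if the minimizer were unchanged to first order in $h$, and that would imply $Jh=0$. Also $\Phi_s>0$. The nearby solutions thus form an analytic curve [14], with $D=D_*+\epsilon h+O(\epsilon^2)$ and

$$
s+\alpha=-\frac{h^*(\Phi_{DD}[h,h])}{2\,h^*(\Phi_s)}\,\epsilon^2+O(\epsilon^3).
$$

The largest solution has $\epsilon>0$. After rescaling $h$, we obtain a convergent series in $\sqrt{s+\alpha}$:

$$
D=D_*+h\sqrt{s+\alpha}+\cdots .\tag{12}
$$

The same mechanism produces square-root singularities for random walks on trees [15].

*The frozen profile.* Near $s=-\alpha$, Eq. (12) keeps the form coercive. Deform the inversion contour so that it follows both lips of the cut from $-\alpha$ to $-\alpha-\delta$, moves vertically by $\pm\delta$, and then runs radially to infinity. On the radial parts, Eq. (11) and the bound on $\arg D$ give coercivity after multiplication by $e^{-i\arg s/2}$. On the whole contour, therefore,

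$$
|\mathcal E_q[u]|\ge c\,\big(\|u'\|^2+(1+q^2)\|u\|^2\big).
$$

This estimate survives a small imaginary shift of the transverse wave vector, and conjugation by $e^{c'qz}$ with small $c'$ (the Combes–Thomas argument [16]). Hence $T(q,s)$ is analytic in a strip and decays exponentially in $q$, which gives $|T(\rho,s)|\le Me^{-c\rho}$ uniformly in $s$. Watson's lemma now yields the first line of Eq. (2), with

$$
\hat P(q)=-\frac{\gamma}{2\sqrt\pi}\,\delta C_q(L,z_s),
$$

where $\delta C_q$ is the response to $\delta D=h$.

The sign of this response is not evident, and we determine it next. All quantities are taken at the threshold. Define $\Pi(y,z)=\int C_q(y,z)^2\,d\mu$ and the symmetric form

$$
\mathcal B[\eta,f]=\int_0^L(D\eta'f'+2s\eta f)\,dz+2\gamma\big[(\eta f)(0)+(\eta f)(L)\big].
$$

Let $\delta D=D\eta$, $u=C_q(\cdot,z_1)$ and $v=C_q(\cdot,z_2)$. Then $-\delta C_q(z_1,z_2)=\int D\eta\,(u'v'+q^2uv)\,dy$. Expanding $\mathcal E_q[u,\eta v]+\mathcal E_q[v,\eta u]$ turns this into

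$$
-2\,\delta C_q(z_1,z_2)=[\eta(z_1)+\eta(z_2)]\,C_q(z_1,z_2)-\mathcal B[\eta,uv].\tag{13}
$$

Setting $z_1=z_2=z$ and using Eq. (1) gives

$$
(1-J)(D\eta)(z)=D(z)^2\Big\{\eta(z)+\tfrac12\mathcal B[\eta,\Pi(\cdot,z)]\Big\}.\tag{14}
$$

Introduce the positive measure $\omega=D^2h^*$ and the positive function $\eta_*=\frac12\int\Pi(\cdot,z)\,\omega(dz)$. Applying $h^*$ to Eq. (14) shows that

$$
\mathcal B[\eta_*,f]=-\int f\,d\omega\qquad\text{for every } f\in H^1.
$$

Taking $f=\Pi(\cdot,z)$ shows that the right side of Eq. (14) vanishes for $\eta=\eta_*$. Since the eigenvalue is simple, $h=D\eta_*$ for a suitable normalization of $h^*$. Equation (13) now becomes

$$
\hat P(q)\propto[\eta_*(z_s)+\eta_*(L)]\,C_q(L,z_s)+\int C_q(L,y)\,C_q(y,z_s)\,\omega(dy).\tag{15}
$$

Every weight in this formula is positive. Each $C_q$ is the Laplace transform, in $q^2$, of the positive heat kernel of $-\partial_z^2+V$, divided by two factors of $m$. Thus $\hat P$ is a positive mixture of Gaussians, which completes the proof of Eq. (2).

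*Dependence on thickness.* Let $z_s=0$ and $s=-\alpha$. Constants are now independent of $L$. The factorization $C_q(L,y)C_q(y,0)=C_q(L,0)C_q(y,y)$ gives

$$
-\partial_{q^2}\ln C_q(L,0)=\int g_q\,dz,\qquad
\hat P\propto C_q(L,0)\Big[\eta_*(0)+\eta_*(L)+\int \frac{g_q}{D}\,d\omega\Big].\tag{16}
$$

The bracket is a positive constant plus a positive combination of the terms $1/(\lambda_n+q^2)$. Since $\sigma_\infty^2=-4\,\partial_{q^2}\ln\hat P$ at $q=0$,

$$
0\le\sigma_\infty^2-4\int_0^Lg_0\,dz\le4/\lambda_1 .\tag{17}
$$

Put $a_q=g_q'/2g_q$. The logarithmic derivatives of the left and right solutions are $a_q\pm1/2g_q$, so

$$
V+q^2=a_q'+a_q^2+\frac1{4g_q^2},\qquad a_q(0)=-a_q(L)=\chi-\frac1{2g_q(0)}.\tag{18}
$$

Differentiating Eq. (9) at $z=0$ gives $mm'=-\int a_qg_q\,d\mu$ there. With Eqs. (8) and (18), this fixes $\chi=\gamma+bQ^2/2$, independently of $L$.

Completing the square with Eq. (18) gives a Hardy inequality of the type studied in Ref. [17]:

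$$
\int\big[\psi'^2+(V+q^2)\psi^2\big]dz+\chi\big[\psi(0)^2+\psi(L)^2\big]\ge\int\frac{\psi^2}{4g_q^2}\,dz .\tag{19}
$$

For $\psi=\psi_1$, Jensen's inequality yields $\int\psi_1^2g_q\,dz\ge1/(2\sqrt{\lambda_1+q^2})$. Equation (9) then gives $b(\sqrt{\lambda_1+Q^2}-\sqrt{\lambda_1})<1$. For $\Lambda>1$ this says that $\lambda_1>1/\xi^2$.

Next let $\kappa>0$ be arbitrary for the moment, and define

$$
W=V-\kappa^2,\qquad \delta_q=g_q-\frac1{2\beta},\qquad d=1-\int\frac{d\mu}{2\beta}.
$$

Multiplying Eq. (18) by $\delta_q$ and integrating by parts gives

$$
N_q\equiv\int\Big(g_q+\frac1{2\beta}\Big)\Big[a_q^2+\Big(\frac1{2g_q}-\beta\Big)^2\Big]dz=-\int W\delta_q\,dz-2a_q(0)\delta_q(0).\tag{20}
$$

Integrate this over $d\mu$, using $\int\delta_q\,d\mu=d-D$ and $VD=mm''-\alpha$. The boundary terms containing $mm'$ cancel, and we obtain

$$
\int N_q\,d\mu+\int(m'^2+\kappa^2D)\,dz+\alpha L+d\int W\,dz=\int\frac{a_q(0)}\beta\,d\mu\le2\chi(1-d).\tag{21}
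$$

If $\Lambda\le1$, then $d\ge b\kappa/2$ for $\kappa\le Q$. Equation (21) gives $\int V\,dz+2\chi\le\kappa^2L+4\chi/(b\kappa)$. Choose $\kappa\propto L^{-1/3}$ and put $\psi=1$, $q=0$ in Eq. (19). This gives $\int g_0^{-2}dz\le ML^{1/3}$. By Jensen's inequality $\int g_0\,dz\ge cL^{4/3}$, and Eq. (17) proves the second line of Eq. (3).

If $\Lambda>1$, choose $\kappa=1/\xi$, so that $d=0$. Equation (21) then bounds both $\int N_q\,d\mu$ and $\int D\,dz$. The bounds $\lambda_1>\kappa^2$ and $1-D\ge c$ give $g_q\asymp1$ for $q\le Q$, and hence $N_q\asymp\|\delta_q\|_{H^1}^2$.

Pick one value $q_1$ with $N_{q_1}\le M$. Equation (18) at $q_1$ expresses $W$ as $a_{q_1}'+a_{q_1}^2+R$, with $a_{q_1}$ and $R$ bounded in $L^2$ and $a_{q_1}(0)$ bounded. Inserting this in Eq. (20) gives $N_q\le M(1+\sqrt{N_q})$. Thus $N_q$ is bounded for every $q\le Q$.

Integrating Eq. (18) over $z$ now gives

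$$
\int\delta_q\,dz=-\frac1{4\beta^3}\int W\,dz+O(1).
$$

The $\mu$-integral of the left side is $-\int D\,dz=O(1)$. Therefore $\int W\,dz=O(1)$, and $\int g_0\,dz=L\xi/2+O(1)$. Equation (17) proves the first line of Eq. (3).

*Expansion for thick localized slabs.* Away from the faces $D$ is exponentially small, and Eq. (9) gives $V=\kappa^2$. For $s=-x$ we then have $m''=\kappa^2m+x/m$. In the left half, $m\simeq m_1e^{-\kappa z}$ outside two layers of thickness $O(\xi)$, at the face and at the centre.

In the central layer $m=\xi\sqrt x\,Y(\kappa z-\kappa L/2)$, with $Y''=Y+1/Y$. Even solutions grow as $Y_\infty e^{\kappa|z-L/2|}$, and $Y_\infty$ diverges both as $Y(0)\to0$ and as $Y(0)\to\infty$. Matching requires $\xi\sqrt x\,Y_\infty=m_1e^{-\kappa L/2}$. The threshold thus corresponds to the minimum of $Y_\infty$, and $\alpha\propto e^{-L/\xi}$, as found numerically in Ref. [6].

At the minimum, the critical variation $\delta m$ leaves $Y_\infty$ unchanged, so it decays exponentially away from the centre. Hence $h=2m\,\delta m$ is constant between the layers. The relation between $\eta_*$ and $\omega$ reads

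$$
h(z)=\int d\mu\int g_q(z,y)^2\,\frac{\omega(dy)}{2D(y)},
$$

where $g_q(z,y)$ is the Green function of $-\partial_z^2+V+q^2$. So $\omega/D$ is constant between the layers too, and the bracket in Eq. (16) is proportional to $L/\beta+O(1)$.

Let $f_\beta\sim e^{-\beta z}$ solve $f''=(V+q^2)f$ for the stationary half-space, and let $F(\beta)=\chi f_\beta(0)-f_\beta'(0)$ be its Jost function. Up to exponentially small terms, $C_q(L,0)\propto\beta e^{-\beta L}/F^2$. Equation (4) follows.

For a buried source, $\eta_*(z_s)=h/D(z_s)$ is exponentially large. The first term of Eq. (15) then dominates, and $\hat P\propto C_q(L,z_s)\propto e^{-\beta(L-z_s)}/F$. Expanding $\beta$ to order $q^4$ in Parseval's formula gives $(\int P)^2/(2\pi\int P^2)=\sigma_\infty^2-\xi^2+O(1/L)$.

Rutkevich and Diehl [12] obtained the Jost function of the related free-surface $O(n)$ problem. For our half-space it can be found as follows. Put $E=\kappa^2+p^2$ and

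$$
\Psi=\frac{m^2}E+\int\frac{g_q}{q^2+E}\,d\mu .
$$

Products of solutions at wave number $q$ are annihilated by $\partial_z^3-4(V+q^2)\partial_z-2V'$. At $s=0$, $m^2$ is such a product with $q=0$. By Eq. (9),

$$
\Psi'''-4(V-E)\Psi'-2V'\Psi=4\Big(m^2+\int g_q\,d\mu\Big)'=0 .
$$

So $\Psi$ is a combination of $f_{ip}^2$, $f_{-ip}^2$ and $|f_{ip}|^2$. At large $z$ it tends to the constant

$$
S(p)=\frac bp\Big[\arctan\frac p\kappa-\arctan\frac p{\sqrt{\kappa^2+Q^2}}\Big],
$$

and therefore $\Psi=S|f_{ip}|^2$.

Now evaluate $\chi^2\Psi-\chi\Psi'+\frac12\Psi''-(V-E)\Psi$ at $z=0$. On a product $uv$ of solutions at wave number $q$, this functional equals $(\chi u-u')(\chi v-v')+(q^2+E)uv$. Comparing the two expressions for $\Psi$ gives

$$
|F(ip)|^2=\frac1{S(p)}\Big[1+\frac{\gamma^2}{D(0)E}\Big],\qquad
\ln F(\beta)=\frac\beta\pi\int_0^\infty\frac{\ln|F(ip)|^2}{p^2+\beta^2}\,dp .\tag{22}
$$

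The second formula holds because the bound on $\lambda_1$ excludes bound states. The surface value $D(0)\le1$ is fixed by Eq. (9) at $z=0$.

For $\xi\gg z_0,\,1/Q$, put $p=\kappa\tan(\varphi/2)$. Then $|F(ip)|^2\propto\sin\varphi/\varphi$, and

$$
\frac{\kappa F'(\kappa)}{F(\kappa)}=-\frac1{2\pi}\int_0^\pi\cos\varphi\,\ln\frac{\sin\varphi}\varphi\,d\varphi=-\frac{\mathrm{Si}(\pi)}{2\pi}.
$$

This gives Eq. (5).

*Expansion for thick diffuse slabs.* Take $L\gg\zeta,\,z_0,\,1/Q$. Outside thin surface layers, $D\simeq\bar D$ and $\psi_1\simeq\sqrt{2/L}\,\sin(\pi z/L)$. Times $t\gg t_D$ involve $|\lambda_1|\ll L^{-2}$, while the other eigenvalues are at least of order $L^{-2}$.

The only rapidly varying term in Eq. (9) is then $b\psi_1^2\ln(1+Q^2/\lambda_1)$, so $dD=b\psi_1^2\,d\ln\lambda_1$. First-order perturbation theory for $\mathcal E_0$ gives

$$
\bar D\,d\lambda_1=ds+\int\psi_1'^2\,dD\,dz=ds+\tau^{-1}\,d\ln\lambda_1 .
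$$

For $\lambda_1\sim1/(\bar D\tau)$, the neglected terms are of relative order $1/L$, up to logarithms. With $y=\bar D\tau\lambda_1$, integration gives

$$
y-1-\ln y=(s+\alpha)\tau,\qquad T(q,s)\propto\frac1{y+\bar D\tau q^2}.
$$

Write $T$ as $\int_0^\infty e^{-v(y+\bar D\tau q^2)}dv$ and use $y$ as the variable in the inverse Laplace transform. Hankel's formula gives

$$
\frac1{2\pi i}\int(1-y^{-1})\,y^{-\theta}e^{(\theta-v)y}\,dy=\frac{v\,(\theta-v)^{\theta-1}}{\Gamma(\theta+1)}
$$

for $v<\theta$, and zero for $v>\theta$. Setting $v=\theta x$,

$$
T(q,t)\propto\frac{\theta^{\theta+1}e^{-\theta-\alpha t}}{\Gamma(\theta+1)}\int_0^1x(1-x)^{\theta-1}e^{-x\bar Dtq^2}\,dx .
$$

The transverse Fourier transform is Eq. (6). The mean of $x$ is $2/(\theta+2)$, which gives Eq. (7).

Two limits check this result. For $\theta\gg1$, $T(0,t)\propto t^{-3/2}e^{-\alpha t}$, as Eq. (2) requires. For $\theta\ll1$, the effective diffusion coefficient $-(L/\pi)^2\partial_t\ln T$ contains the term $-(b/2L)\ln t$. This is the logarithm, with the same coefficient, in the perturbative Eq. (4) of Ref. [6].

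## References

1. H. Hu, A. Strybulevych, J. H. Page, S. E. Skipetrov and B. A. van Tiggelen, *Nature Phys.* **4**, 945 (2008).
2. L. A. Cobus, W. K. Hildebrand, S. E. Skipetrov, B. A. van Tiggelen and J. H. Page, *Phys. Rev. B* **98**, 214201 (2018).
3. A. Goïcoechea, A. Yamilov, C. Ferise, S. E. Skipetrov, H. Cao and M. Davy, arXiv:2606.04897 (2026).
4. D. Vollhardt and P. Wölfle, *Phys. Rev. B* **22**, 4666 (1980).
5. B. A. van Tiggelen, A. Lagendijk and D. S. Wiersma, *Phys. Rev. Lett.* **84**, 4333 (2000).
6. S. E. Skipetrov and B. A. van Tiggelen, *Phys. Rev. Lett.* **96**, 043902 (2006).
7. N. Cherroret and S. E. Skipetrov, *Phys. Rev. E* **77**, 046608 (2008).
8. N. Cherroret, S. E. Skipetrov and B. A. van Tiggelen, *Phys. Rev. E* **82**, 056603 (2010).
9. B. A. Muzykantskii and D. E. Khmelnitskii, *Phys. Rev. B* **51**, 5480 (1995).
10. C. S. Tian, S. K. Cheung and Z. Q. Zhang, *Phys. Rev. Lett.* **105**, 263905 (2010).
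11. A. J. Bray and M. A. Moore, *Phys. Rev. Lett.* **38**, 735 (1977).
12. S. B. Rutkevich and H. W. Diehl, *Phys. Rev. E* **91**, 062114 (2015).
13. M. G. Krein and M. A. Rutman, *Usp. Mat. Nauk* **3**(1), 3 (1948).
14. M. G. Crandall and P. H. Rabinowitz, *Arch. Ration. Mech. Anal.* **52**, 161 (1973).
15. S. P. Lalley, *Ann. Probab.* **21**, 2087 (1993).
16. J. M. Combes and L. Thomas, *Commun. Math. Phys.* **34**, 251 (1973).
17. B. Devyver, M. Fraas and Y. Pinchover, *J. Funct. Anal.* **266**, 4422 (2014).
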